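\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hV}{\hat V}
\newcommand{\hF}{\hat F}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Potential theory of intervals for arbitrary one-dimensional L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the potential theory of an interval to that of a half-line for {\it every} real L\'evy process, with absolute constants. The mean exit time and the probability of leaving through a given end are determined, up to a constant factor, by formulas in the Wiener--Hopf factors. The transition probability, the Green function and the Poisson kernel are bounded above and below, as measures, in terms of half-line kernels of the process with tempered jumps. No symmetry, scaling or regularity is assumed. As an application we find optimal estimates for skewed geometric stable processes.
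\end{abstract}

\section{Introduction}

Let $X=(X_t,\,t\ge0)$ be a L\'evy process on the real line. If $X$ is killed on leaving a half-line, then the Wiener--Hopf factorization expresses its Green function and its exit distribution through the renewal functions $V$ and $\hV$ of the ascending and descending ladder heights. The same problem for an interval $[0,R]$ is known as the two-sided exit problem, or the gambler's ruin problem. It has a closed solution only for special classes, such as processes with one-sided jumps \cite{KKR} and stable processes \cite{Rog}. In general there are series of iterated overshoot distributions \cite{KK}, but their terms change sign and do not show the order of magnitude. For random walks there are also asymptotic results under exponential moment, subexponential or other tail assumptions \cite{Ig,As,Uc}, and inequalities involving the laws of the overall supremum and infimum \cite{Lo}.

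Grzywny and Ryznar \cite{GR} proved that for a symmetric process which is not compound Poisson the exit time $\tau$ from the interval satisfies
\begin{equation}\label{sym}
E^x\tau\approx V(x)V(R-x),\qquad P^x(X_\tau\ge R)\approx \frac{V(x)}{V(R)} .
\end{equation}
For the symmetric geometric stable process they went further, and obtained the Green function and the Poisson kernel of an interval by comparison with a half-line. Estimates of Green functions and Dirichlet heat kernels were later found for many subordinate Brownian motions and isotropic unimodal processes, in all dimensions, see \cite{KM,BGR,GK,CKK}. These works assume a monotone L\'evy density and scaling conditions, and most of them depend on a Harnack inequality, which may fail even for subordinate Brownian motions \cite{MM}. Much less is known without symmetry. Grzywny \cite{G} extended the first estimate in \eqref{sym} under a condition on the characteristic exponent. The second one has no literal extension, because the probability may be exponentially small in $R$.

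This leaves the question whether the half-line governs the interval for every L\'evy process. We show that it does. Our first results (Theorems \ref{time} and \ref{ruin}) say that, with absolute constants,
\begin{equation}\label{intro1}
E^x\tau\approx \hV(x)V(R-x),\qquad
P^x(X_\tau\ge R)\approx E^x\left[1-\frac{V(R-x)}{V(R-X_{\tau_{[0,\infty)}})}\right].
\end{equation}
The right-hand sides involve the half-line only. Both estimates hold for all random walks as well, and uniformly in an added killing rate. In particular one formula covers the oscillating, the light-tailed and the heavy-tailed case, however small the probability is.

Our second main result (Theorem \ref{main}) concerns the whole transition probability $P^{[0,R]}_t(x,dy)$ of the killed process. Roughly speaking, a barrier at distance $R$ has the same effect as giving each path the weight $\exp(-c[X]_t/R^2)$, where $[X]$ is the quadratic variation. This weight turns $X$ into another killed L\'evy process, with an explicit exponent. Let $P^{r,[0,\infty)}_t$ be the half-line kernel of the process tempered in this way at scale $r$. Then for $x,y\in[0,R/2]$ and all $t>0$,
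$$
\tfrac1{16}\,P_t^{R/1000,\,[0,\infty)}(x,dy)\le P_t^{[0,R]}(x,dy)\le 2\,P_t^{16R,\,[0,\infty)}(x,dy).
$$
There is a corresponding bound for points in opposite halves of the interval. Estimates of the Green function and the Poisson kernel follow by integration. As in Gaussian heat kernel bounds, the scale differs on the two sides, and this cannot be avoided (Remark \ref{sharp}). The L\'evy measure may be atomic or singular, and no densities need exist. We know of no earlier estimates in this generality.

The proof keeps the increments of $X$ and permutes them. This does not move the end point of the path, which is why no regularity is needed. Exchangeability has been used in fluctuation theory since Sparre Andersen \cite{SA}. We combine it with the Harris inequality \cite{Ha} and with block arguments familiar from small deviation theory, where the logarithm of the total mass of $P_t^{[0,R]}$ is estimated, see \cite{Mo,AD}.

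If the renewal functions are concave, then the Green function can be estimated without tempering (Theorem \ref{concave}). In this way we extend the Green function estimates of \cite{GR} to skewed geometric stable processes. For them the power of the logarithm in the boundary decay depends on the skewness.

\section{Preliminaries}

We write $f\approx g$ if $f/g$ lies between two positive constants. These constants, and the constants $c,C$, are absolute unless we say otherwise.

Throughout, $X$ is a real L\'evy process which is not identically zero. We write $P=P^0$ and $Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=\tfrac12\sigma^2\xi^2-i\gamma\xi+\int\left(1-e^{i\xi z}+i\xi z\ind_{\{|z|\le1\}}\right)\nu(dz).
$$
A random walk has the same exit distributions and mean exit times as the compound Poisson process which makes its steps at rate one, so random walks are included.

For a closed interval or half-line $D$ let $\tau_D=\inf\{t\ge0: X_t\notin D\}$. If $0$ is regular for both open half-lines, then it makes no difference to use open sets. The {\it killed transition probability} and the {\it Green measure} are
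$$
P^D_t(x,A)=P^x(X_s\in D\text{ for all }s\le t,\ X_t\in A),\qquad G_D(x,A)=\int_0^\infty P^D_t(x,A)\,dt .
$$
A density of $G_D(x,\cdot)$ is called the {\it Green function} and is denoted by $G_D(x,y)$. The {\it Poisson kernel} $P_D(x,A)=P^x(X_{\tau_D}\in A)$ is given by the Ikeda--Watanabe formula
\begin{equation}\label{IW}
P_D(x,A)=\int_D G_D(x,dy)\,\nu(A-y),\qquad A\subset D^c .
\end{equation}

We use the following facts from fluctuation theory, see \cite[Chapter VI]{Be} and \cite[Chapter 6]{Ky}. Let $q>0$ and let $\ee$ be an exponential time of rate $q$, independent of $X$. Put
$$
S=\sup_{t\le \ee}X_t,\quad I=\inf_{t\le\ee}X_t,\quad F_q(b)=P(S\le b),\quad \hF_q(a)=P(I\ge-a).
$$
The Wiener--Hopf factorization says that
\begin{equation}\label{WH}
X_\ee-I\ \text{ is independent of $I$ and has the law of $S$.}
\end{equation}
The strong Markov property at a first passage time and the right-continuity of $F_q$ give
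\begin{equation}\label{sub}
P(x\le S\le x+y)\le F_q(y),\qquad x\in\R,\ y\ge0,
\end{equation}
and the same holds for $-I$ and $\hF_q$. In particular $F_q$ and $\hF_q$ are subadditive, and positive on $(0,\infty)$. Let
$$
\kappa(q)=\exp\left(\int_0^\infty (e^{-t}-e^{-qt})P(X_t>0)\frac{dt}t\right),\qquad \hat\kappa(q)=\frac q{\kappa(q)},
$$
and define $V_q=F_q/\kappa(q)$, $\hV_q=\hF_q/\hat\kappa(q)$. The measures $V_q(dx)$ and $\hV_q(dx)$ are the potential measures of the ladder heights, discounted at rate $q$ in the ladder time. (For a compound Poisson process the ascending ladder is strict and the descending one is weak.) As $q\downarrow0$ they increase to locally finite measures, whose distribution functions $V=V_0$ and $\hV=\hV_0$ are the {\it renewal functions}. We have
\begin{equation}\label{LV}
\int_{[0,\infty)}e^{-\lambda x}V(dx)=\exp\left(-\int_0^\infty E\left[e^{-t}-e^{-\lambda X_t};X_t>0\right]\frac{dt}t\right),\qquad\lambda>0 .
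\end{equation}
By \eqref{WH}, for $q\ge 0$ and $x\ge0$,
\begin{equation}\label{half}
\int_0^\infty e^{-qt}P_t^{[0,\infty)}(x,A)\,dt=\int_{[0,x]}\hV_q(du)\int_{[0,\infty)}V_q(dw)\,\ind_A(x-u+w).
\end{equation}

Finally, Pruitt's function is
$$
h(r)=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{z^2}{r^2}\Big)\nu(dz)+\frac1r\left|\gamma+\int z\left(\ind_{\{|z|\le r\}}-\ind_{\{|z|\le1\}}\right)\nu(dz)\right|.
$$
It satisfies $h(r)\approx\sup_{|\xi|\le1/r}|\Psi(\xi)|$, and (see \cite{Pr} and \cite[Chapter 5]{BSW})
\begin{equation}\label{Pruitt}
P(\tau_{[-r,r]}\le t)\le Cth(r),\qquad E\tau_{[-r,r]}\approx 1/h(r).
\end{equation}

\section{Exit time and exit probabilities of the interval}

In this section the process starts at $0$ and the interval is $[-a,b]$, where $a,b>0$. We put
$$
T^+=\inf\{t:X_t>b\},\qquad T^-=\inf\{t:X_t<-a\},\qquad \tau=T^+\wedge T^- .
$$
We first show that, up to a constant factor, the two barriers act independently.

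\begin{thm}\label{time}
For $q>0$ we have
\begin{equation}\label{indep}
\tfrac1{20}\hF_q(a)F_q(b)\le P(I\ge-a,\ S\le b)\le 2\hF_q(a)F_q(b).
\end{equation}
Consequently $\frac1{20}\hV(a)V(b)\le E\tau\le 2\hV(a)V(b)$.
\end{thm}

\begin{proof}
We omit the subscript $q$. Since \eqref{indep} is unchanged when $X$ is replaced by $-X$ and $a,b$ are exchanged, we may assume that $a\le b$. By \eqref{WH},
$$
P(I\ge-a,\ S\le b)\le P(I\ge-a,\ X_\ee-I\le2b)\le2\hF(a)F(b).
$$

For the lower bound let $a'=a/2$, $r=b/5$ and $\Omega_0=\{I\ge-a',\ X_\ee-I\le r\}$. Then $P(\Omega_0)=\hF(a')F(r)$. Suppose that $\Omega_0$ occurs and $S>b$. Let $z=X_{T^+}\ge b$, and let $z+I'$ be the infimum of $X$ over $[T^+,\ee]$. Since $I\le z+I'\le X_\ee\le r$, we have
$$
z-r\le -I'\le z+a',\qquad X_\ee-(z+I')\le r .
$$
Given the past at time $T^+<\ee$, these inequalities have probability $uF(r)$, where $u=P(z-r\le-I\le z+a')$. As $r+a'<b-r\le z-r$, inequality \eqref{sub} gives $u\le\hF(r+a')\le P(-I<z-r)$. Hence $2u\le\hF(z+a')$. But $\hF(z+a')$ is the conditional probability that $X\ge-a'$ on $[T^+,\ee]$. Therefore
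$$
P(\Omega_0,\ S>b)\le\tfrac12F(r)P(I\ge-a',\ S>b)\le\tfrac12P(\Omega_0).
$$
It follows that $P(I\ge-a,\ S\le b)\ge\frac12\hF(a/2)F(b/5)$, and subadditivity gives \eqref{indep}.

The middle term of \eqref{indep} equals $qE\int_0^\tau e^{-qt}dt$. Dividing by $q$ and letting $q\downarrow0$ we get the last assertion.
\end{proof}

We turn to the probability of leaving through the upper end. Let $q\ge0$, with $\ee=\infty$ if $q=0$. Define $Z=-X_{T^-}$ if $T^-<\ee$, and $Z=\infty$ otherwise. By the strong Markov property its law is given by
$$
E[e^{-\lambda Z};Z<\infty]=\int_{(a,\infty)}e^{-\lambda u}\hV_q(du)\Big/\int_{[0,\infty)}e^{-\lambda u}\hV_q(du),\qquad\lambda>0 .
$$
Thus the quantity $f$ below depends on the Wiener--Hopf factors alone.

\begin{thm}\label{ruin}
Let $q\ge0$ and
$$
f=E\left[1-\frac{V_q(b)}{V_q(b+Z)}\right].
$$
Then
$$
\tfrac12f\le E\big[e^{-qT^+};\,T^+<T^-\big]\le15f .
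$$
\end{thm}

\begin{proof}
As $q\downarrow0$ we have $V_q\uparrow V$ on $[0,\infty]$. By dominated convergence it is therefore enough to consider $q>0$. Let $p=P(T^+<T^-\wedge\ee)$ be the quantity to be estimated, and let $N$ be the complement of the event $\{T^+<T^-\wedge\ee\}$. Put $Y=F(b+Z)/F(b)\ge1$, where $F=F_q$ and $F(\infty)=1$. Then $f=E[1-1/Y]$.

The strong Markov property at $\tau$ gives $F(b)=E[F(b+Z);N]$. This classical identity can be written as
\begin{equation}\label{ident}
p=E[Y-1;N].
\end{equation}
Since $1-1/Y\le(Y-1)\wedge1$, we get $f\le E[Y-1;N]+P(N^c)=2p$.

It remains to prove that $p\le15f$. We will use the obvious bound $P(Y>2)\le2f$. If $F(a+b)>2F(b)$, then $Y>2$ always, and $p\le1\le2f$. So assume that $F(a+b)\le2F(b)$. By \eqref{ident},
\begin{equation}\label{split}
p\le8f+E[Y-1;N,\ Y>8].
\end{equation}

We regard the killing as a jump to $-\infty$. Let $\Pi$ be the measure on $(0,\infty]$ which equals $\nu(-dw)$ on $(0,\infty)$ and has mass $q$ at $\infty$. For a function $\varphi\ge0$ vanishing on $(-\infty,a]$ the compensation formula gives
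\begin{align}
E\varphi(Z)&=\frac1q\int\Pi(dw)\,E[\varphi(w-X_\ee);\ I\ge-a],\label{c1}\\
E[\varphi(Z);N]&=\frac1q\int\Pi(dw)\,E[\varphi(w-X_\ee);\ I\ge-a,\ S\le b].\label{c2}
\end{align}
We compare both with
$$
\Lambda=\frac{\hF(a)F(b)}q\int(y(w)-2)_+\,\Pi(dw),\qquad\text{where } y(w)=\frac{F(w)}{F(b)} .
$$
Note that $Y>8$ implies $Z>a$. If $X_\ee\ge-a$, then by subadditivity $F(b+w-X_\ee)/F(b)\le y(w)+2$. If this ratio exceeds $8$, then $y(w)>6$, and so $y(w)+1\le\frac74(y(w)-2)$. Hence \eqref{c2} and \eqref{indep} yield
\begin{equation}\label{up}
E[Y-1;N,\ Y>8]\le\tfrac72\Lambda .
\end{equation}

We claim that $\Lambda\le P(Y>2)$. We may assume that $2F(b)<1$, for otherwise $\Lambda=0$. Let $l=\inf\{u:F(u)>2F(b)\}-b$. Then $a\le l<\infty$ and $F(l)\le2F(b)$, and $Z>l$ implies $Y>2$. Since $X_\ee\le X_\ee-I$, it follows from \eqref{c1} and \eqref{WH} that
$$
P(Y>2)\ge P(Z>l)\ge\frac{\hF(a)}q\int P(S<w-l)\,\Pi(dw).
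$$
By \eqref{sub}, $P(S<w-l)\ge F(w)-F(l)\ge F(b)(y(w)-2)$, which proves the claim. Thus $\Lambda\le2f$, and \eqref{split} and \eqref{up} give $p\le15f$.
\end{proof}

\begin{rem}
If $q=0$ and $X$ oscillates and has no negative jumps, then $Z=a$ and $V$ is a multiple of the scale function. In this case $f=1-V(b)/V(a+b)$ is the exact exit probability.
\end{rem}

Theorem \ref{time} also identifies the renewal functions. For a symmetric process which is not compound Poisson we have $\kappa(q)=\sqrt q$, and the next statement reduces to the known estimate $V\approx h^{-1/2}$, see \cite{KMR}.

\begin{prop}\label{renewal}
For $r>0$ we have $V(r)\approx1/\kappa(h(r))$ and $\hV(r)\approx\hV_{h(r)}(r)\approx1/\hat\kappa(h(r))$. Consequently, with an oriented integral,
$$
E\tau\approx\frac1{h(b)}\exp\left(-\int_{1/h(a)}^{1/h(b)}P(X_t\le0)\frac{dt}t\right).
$$
\end{prop}

\begin{proof}
Let $q=h(r)$. By \eqref{Pruitt}, $P(\tau_{[-r,r]}>\ee)\ge c$. Hence \eqref{indep} shows that $F_q(r)$ and $\hF_q(r)$ are bounded below, that is,
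$$
V(r)\ge V_q(r)\ge c/\kappa(q),\qquad \hV(r)\ge\hV_q(r)\ge c/\hat\kappa(q).
$$
On the other hand $V(r)\hV(r)\le20E\tau_{[-r,r]}\le C/(\kappa(q)\hat\kappa(q))$, so all these inequalities can be reversed up to constants. Thus $E\tau\approx\hat\kappa(h(b))/(h(b)\hat\kappa(h(a)))$. The last formula follows, because $\int_0^\infty|e^{-s}-\ind_{\{s<1\}}|\,ds/s<\infty$.
\end{proof}

When upward motion is not unlikely, the exit probability takes the simple form seen in \eqref{sym}. The argument follows the one in \cite{GR}.

\begin{cor}\label{balanced}
We always have $P(T^+<T^-)\le\hV(a)/\hV(a+b)$. If $P(X_t>0)\ge\eps>0$ for all $t>0$, then $P(T^+<T^-)\ge c(\eps)\hV(a)/\hV(a+b)$.
\end{cor}

\begin{proof}
Put $R=a+b$. The strong Markov property gives $\hF_q(a)\ge P(T^+<T^-\wedge\ee)\hF_q(R)$, and we let $q\downarrow0$ to get the upper bound.

Now take $q=\delta h(R)$ with $0<\delta<1$. By the definition of $\kappa$ we have $\kappa(q)\le\delta^\eps\kappa(h(R))$ and $\hat\kappa(q)\ge\delta\hat\kappa(h(R))$. Hence $F_q(b)\le\kappa(q)V(R)\le C\delta^\eps$. Also $h(R)\le Ch(a)$ by \eqref{Pruitt}. We fix $\delta=\delta(\eps)$ so that $F_q(b)\le1/4$ and $q\le h(a)$. Then, by \eqref{indep},
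$$
P(T^+<T^-)\ge\hF_q(a)-P(I\ge-a,\ S\le b)\ge\tfrac12\hF_q(a)\ge\tfrac\delta2\,\hat\kappa(h(R))\,\hV_{h(a)}(a).
$$
Proposition \ref{renewal} completes the proof.
\end{proof}

\section{Random rearrangement of jumps}

In this section the jumps are fixed and only their order is random. Let $x,z_1,\dots,z_n$ be real numbers, and let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Put
$$
W_s=x+\sum_i z_i\ind_{\{U_i\le s\}},\quad 0\le s\le1,\qquad y=W_1,\qquad Q=\sum_iz_i^2,\qquad J=\max_i|z_i| .
$$
The numbers $y$, $Q$ and $J$ are not random.

Two properties of $W$ will be used repeatedly. First, the whole path is a monotone function of each $U_i$. By the Harris inequality, two events which are increasing in the path are positively correlated, while an increasing and a decreasing event are negatively correlated.

Second, suppose that we reveal some of the jumps together with their times, and for every other jump we reveal the gap between those times in which it falls. If the rule selecting the revealed jumps does not depend on the arrangement inside the gaps, then the remaining times are conditionally independent and uniform in their gaps. The pieces of $W$ on the gaps are then independent processes of the same kind as $W$.

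We begin with the probability that $W$ stays close to its chord.

\begin{lem}\label{tube}
Let $B(s)=W_s-(1-s)x-sy$. If $r>0$ and $J\le r$, then
$$
P\Big(\sup_{s\le1}|B(s)|\le100r\Big)\ge\tfrac12\exp\left(-\frac Q{10r^2}\right).
$$
\end{lem}

\begin{proof}
We may take $r=1$. We prove by induction on $n$ that for $|\beta|\le50$,
\begin{equation}\label{induction}
P\Big(\sup_{s\le1}|\beta(1-s)+B(s)|\le100\Big)\ge\tfrac12\,6^{-Q/25}.
\end{equation}
This is enough, since $\log6<2.5$. We have $B(s)=\sum z_i(\ind_{\{U_i\le s\}}-s)$, and $B(s)/(1-s)$ is a martingale with second moment $Qs/(1-s)$. By Doob's inequality,
\begin{equation}\label{Doob}
P\Big(\sup_{s\le u}|B(s)|>50\Big)\le\frac{2Qu}{2500},\qquad u\le1/2 .
\end{equation}
If $Q\le100$, then \eqref{Doob} and time reversal give $P(\sup|B|>50)\le0.08$, and \eqref{induction} holds.

Let $Q>100$ and $u=50/Q$. Consider the conditions
$$
\beta B(u)\le0,\qquad\sup_{s\le u}|B(s)|\le50,\qquad\sum_i z_i^2\ind_{\{U_i\le u\}}\ge25 .
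$$
The variable $B(u)$ is a sum of independent centred terms bounded by $1$, and its variance is at least $25$. The Berry--Esseen inequality, whose constant is less than $1$ \cite{vB}, shows that the first condition has probability at least $0.3$. The second fails with probability at most $0.04$, by \eqref{Doob}. The sum in the third has mean $50$ and variance at most $50$, so the third fails with probability at most $0.08$. Hence all three hold with probability greater than $1/6$.

When they hold, $|\beta(1-s)+B(s)|\le100$ on $[0,u]$, and $\beta'=\beta(1-u)+B(u)$ satisfies $|\beta'|\le50$. For $s=u+(1-u)s'$ we have
$$
\beta(1-s)+B(s)=\beta'(1-s')+B'(s'),
$$
where $B'$ is built in the same way as $B$ from the jumps with $U_i>u$. There are fewer than $n$ of them, and the sum of their squares is at most $Q-25$. The induction hypothesis now gives \eqref{induction}.
\end{proof}

From now on $D=[0,R]$ and $D_0=[R/8,7R/8]$. For $x\in D$ let $H_x$ be the half-line determined by the nearer end of $D$, that is,
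$$
H_x=[0,\infty)\ \text{ if }x\le R/2,\qquad H_x=(-\infty,R]\ \text{ if }x>R/2 .
$$
Assume that $x,y\in D$. We are going to compare the events
\begin{align*}
\cA&=\{W_s\in D\text{ for all }s\},\\
\cB&=\{W_s\in H_x\text{ for }s\le1/2,\ \ W_s\in H_y\text{ for }s\ge1/2\}.
\end{align*}
Both may have arbitrarily small probability, even if $Q\le R^2$.

\begin{prop}\label{upper}
We have
$$
P(\cA)\le2\exp\left(-\frac Q{(16R)^2}\right)\ind_{\{J\le R\}}\,P(\cB).
$$
\end{prop}

\begin{proof}
If $J>R$, then $P(\cA)=0$. Let $J\le R$. Put $s_0=0$, and let $s_k$ be the first time $s$ at which the sum of squares of the jumps in $(s_{k-1},s]$ is at least $9R^2$. This defines $s_1<\dots<s_m$, where $Q<10R^2(m+1)$. Let $\cG$ be the $\sigma$-field which reveals these times, the indices of the jumps made at them, and the gap containing each of the other jumps. Sums of squares do not depend on the order, so given $\cG$ the pieces of $W$ on
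$$
[s_0,s_1),\ \dots,\ [s_{m-1},s_m),\ [s_m,1]
$$
are independent. Their initial and final values are $\cG$-measurable. Write $\cA=\bigcap\cA_k$ and $\cB=\bigcap\cB_k$, where $\cA_k\subset\cB_k$ are the constraints on the $k$-th piece.

Let $k\le m$ and $1/2\notin[s_{k-1},s_k)$. We claim that
\begin{equation}\label{gain}
P(\cA_k\mid\cG)\le\tfrac{23}{24}P(\cB_k\mid\cG).
\end{equation}
We may assume that the initial and final values of the piece are in $D$, since otherwise the left side vanishes. At the midpoint of the gap, $W$ equals the average of these two values plus $\Sigma/2$. Here $\Sigma=\sum\pm z_i$ is taken over the jumps inside the gap, with independent symmetric signs. Conditionally, $E\Sigma^2\ge8R^2$ and $E\Sigma^4\le3(E\Sigma^2)^2$. By the Paley--Zygmund inequality and symmetry, each of the events $\Sigma>2R$ and $\Sigma<-2R$ has probability at least $1/24$. So each of the events
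$$
\{W\ge0\text{ on the gap}\},\qquad\{W\le R\text{ on the gap}\}
$$
has conditional probability at most $23/24$. One of them is $\cB_k$, and their intersection is $\cA_k$. They are negatively correlated, and \eqref{gain} follows.

At least $m-1>Q/(10R^2)-2$ pieces satisfy \eqref{gain}. Multiplying over all pieces we obtain
$$
P(\cA\mid\cG)\le e^{1/12}\exp\left(-\frac Q{240R^2}\right)P(\cB\mid\cG),
$$
and it remains to take expectations.
\end{proof}

\begin{prop}\label{lower}
Let $r=R/900$ and $J\le r$. Then
$$
P(\cA)\ge\tfrac18\exp(-Q/r^2)\,P(\cB).
$$
If $x,y\in D_0$, then the factor $P(\cB)$ may be omitted.
\end{prop}

\begin{proof}
Put $\eta=\frac12\exp(-Q/(10r^2))$. By Lemma \ref{tube}, a process built from any subset of the jumps stays within $R/9$ of its chord with probability at least $\eta$. This already proves the last assertion.

Note that $W$ cannot jump over $D_0$. If $W$ visits $D_0$, let $\zeta$ and $\zeta'$ be the infimum and the supremum of $\{s:W_s\in D_0\}$. Almost surely $\zeta<\zeta'$ and $W_\zeta,W_{\zeta'-}\in D_0$. Let $\Gamma$ be the event that $W$ visits $D_0$ and stays in $D$ on $[0,\zeta)\cup[\zeta',1]$. Reveal the jumps made in $[0,\zeta]\cup[\zeta',1]$. They determine $\Gamma$, and the other jump times are independent and uniform in $(\zeta,\zeta')$. The chord of the middle piece lies in $D_0$. Hence
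\begin{equation}\label{Gamma}
P(\cA\cap\Gamma)\ge\eta P(\Gamma).
\end{equation}
By reflection in $R/2$ it is enough to consider two cases.

{\it Case 1:} $x,y\le R/2$ and $\cB=\{W\ge0\text{ on }[0,1]\}$.

On $\cB$, either $W$ visits $D_0$ and $\Gamma$ occurs, or $W$ stays in $[0,R/8)$ and $\cA$ occurs. So \eqref{Gamma} gives $P(\cA)\ge\eta P(\cB)$.

{\it Case 2:} $x\le R/2\le y$ and $\cB=\{W\ge0\text{ on }[0,1/2],\ W\le R\text{ on }[1/2,1]\}$.

Now $W$ always visits $D_0$. It is below $R/8$ before $\zeta$, it is at least $R/2$ on $[\zeta',1]$, and $W_{\zeta'-}\ge R/2$. Let $\cG$ reveal only the jumps made in $[\zeta',1]$. The event
$$
\Gamma'=\{\zeta'>1/2,\ W\le R\text{ on }[\zeta',1]\}
$$
belongs to $\cG$, and the other jump times are independent and uniform in $(0,\zeta')$. On $\Gamma'$ the chord from $(0,x)$ to $(\zeta',W_{\zeta'-})$ has height at least $R/4$ at time $1/2$. Since $R/4-R/9>R/8$, we get $P(W_{1/2}\ge R/8\mid\cG)\ge\eta$. By the Harris inequality, on $\Gamma'$,
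$$
P\big(W\ge0\text{ on }[0,\tfrac12],\ W_{1/2}\ge R/8\ \big|\ \cG\big)\ge\eta\,P\big(W\ge0\text{ on }[0,\tfrac12]\ \big|\ \cG\big).
$$
The event on the left forces $\zeta\le1/2$, so together with $\Gamma'$ it implies $\Gamma$. Moreover $\cB\cap\{\zeta'>1/2\}\subset\Gamma'$. Integrating over $\Gamma'$ we obtain
$$
P(\Gamma)\ge\eta P(\cB,\ \zeta'>1/2).
$$
The process $R-W_{(1-s)-}$ has the same jumps as $W$ and also falls under Case 2. Passing to it preserves $\cB$ and $\Gamma$, and exchanges $\zeta$ with $1-\zeta'$. Therefore $P(\Gamma)\ge\eta P(\cB,\ \zeta<1/2)$ as well. Since $\zeta<\zeta'$, the two bounds add up to $2P(\Gamma)\ge\eta P(\cB)$. By \eqref{Gamma}, $P(\cA)\ge\frac12\eta^2P(\cB)$.
\end{proof}

\section{Green function and Poisson kernel of the interval}

We return to an arbitrary L\'evy process. Let $[X]_t=\sigma^2t+\sum_{s\le t}(\Delta X_s)^2$. For $r>0$ define
$$
M_t^r=\exp\left(-[X]_t/r^2\right)\ind_{\{|\Delta X_s|\le r\text{ for all }s\le t\}} .
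$$
Put $\omega(z)=e^{-z^2}\ind_{\{|z|\le1\}}$. The exponential formula for Poisson measures gives $E[M_t^re^{i\xi X_t}]=e^{-t\Psi_r(\xi)}$, where
$$
\Psi_r(\xi)=\Psi(\xi)+\frac{\sigma^2}{r^2}+\int e^{i\xi z}\left(1-\omega(z/r)\right)\nu(dz).
$$
Thus the multiplicative functional $M^r$ turns $X$ into a L\'evy process with L\'evy measure $\omega(z/r)\nu(dz)$, killed at the constant rate $\Psi_r(0)$. We call it the {\it process tempered at scale $r$}. If $H$ is a closed half-line or $H=\R$, its transition probability in $H$ is
$$
P_t^{r,H}(x,A)=E^x[M_t^r;\ X_s\in H\text{ for all }s\le t,\ X_t\in A].
$$
For $x\in D=[0,R]$ we define a measure on $D$, separately on each half of $D$, by
$$
K_t^r(x,dy)=\int P_{t/2}^{r,H_x}(x,dw)\,P_{t/2}^{r,H_y}(w,dy).
$$
On the half which contains $x$ this is just $P_t^{r,H_x}(x,dy)$.

\begin{thm}\label{main}
For all $R>0$, $t>0$, $x\in D$ and Borel sets $A\subset D$,
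$$
\tfrac1{16}K_t^{R/1000}(x,A)\le P_t^D(x,A)\le2K_t^{16R}(x,A).
$$
If $x\in D_0$ and $A\subset D_0$, then the same holds with $K^r_t$ replaced by the free kernel $P_t^{r,\R}$.
\end{thm}

\begin{proof}
We work under $P^x$, on the event $\{X_t\in A\}$, and write $y=X_t$. Let $\cA_\infty$ be the event that $X$ stays in $D$ on $[0,t]$. Let $\cB_\infty$ be the event that it stays in $H_x$ on $[0,t/2]$ and in $H_y$ on $[t/2,t]$. By the Markov property,
$$
K_t^r(x,A)=E^x[M_t^r;\ \cB_\infty,\ X_t\in A].
$$

Let $n$ be a power of $2$ and $z_k=X_{kt/n}-X_{(k-1)t/n}$, $1\le k\le n$. Take $n$ independent uniform points in $(0,1)$, independent of $X$. Let $W$ start at $x$ and jump by $z_k$ at the $k$-th smallest point. The increments are exchangeable, so given their unordered collection, $W$ is the process of Section 4. Its end point is exactly $X_t$. Denote the corresponding objects by $Q_n,J_n,\cA_n,\cB_n$, and let $\pi_n=P^x(\cB_n\mid X)$. With $r=R/900$, Propositions \ref{upper} and \ref{lower} give
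\begin{equation}\label{discrete}
\begin{split}
\tfrac18E^x\big[e^{-Q_n/r^2}\pi_n;\ J_n\le r,\ X_t\in A\big]&\le P^x(\cA_n,\ X_t\in A)\\
&\le2E^x\big[e^{-Q_n/(16R)^2}\pi_n;\ J_n\le R,\ X_t\in A\big].
\end{split}
\end{equation}

Let $n\to\infty$. Since $D$ is closed and the paths are right-continuous, $\cA_n\downarrow\cA_\infty$. Also $J_n\to\sup_{s\le t}|\Delta X_s|$, and $Q_n\to[X]_t$ almost surely along a subsequence. We claim that almost surely
\begin{equation}\label{pi}
\tfrac12\ind_{\cB_\infty}\le\liminf\pi_n\le\limsup\pi_n\le\ind_{\cB_\infty}.
\end{equation}
Indeed, $\cB_n$ says that $X$ is in $H_x$ at the grid times in $[0,t_n]$ and in $H_y$ at the grid times in $[t_n,t]$. Here $nt_n/t$ is binomial with parameters $n$ and $1/2$, and is independent of $X$. Almost surely $X$ is continuous at $t/2$. If $\cB_\infty$ fails, then it is violated at some grid time other than $t/2$, and so $\pi_n\to0$. If $\cB_\infty$ holds and $H_x=H_y$, then $\pi_n=1$. If $\cB_\infty$ holds and $H_x\ne H_y$, then $X_{t/2}$ is an interior point of at least one of the two half-lines. In this case $\cB_n$ holds whenever $t_n$ lies in a suitable one-sided neighbourhood of $t/2$, and the probability of that tends to $1/2$. This proves \eqref{pi}.

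Since $R/1000<r$, the first assertion follows from \eqref{discrete} and \eqref{pi} by Fatou's lemma. If $x\in D_0$ and $A\subset D_0$, then Proposition \ref{lower} lets us omit $\pi_n$ on the left of \eqref{discrete}. Together with $K_t^r\le P_t^{r,\R}$ this gives the second assertion.
\end{proof}

Integrating in $t$ and using \eqref{half} and \eqref{IW}, we arrive at the Green measure and the Poisson kernel.

\begin{cor}\label{Green}
Let $G^r(x,A)=\int_0^\infty K_t^r(x,A)\,dt$. For $x\in D$, $A\subset D$ and $A'\subset D^c$,
$$
\tfrac1{16}G^{R/1000}(x,A)\le G_D(x,A)\le2G^{16R}(x,A),
$$
$$
\tfrac1{16}\int_DG^{R/1000}(x,dy)\,\nu(A'-y)\le P_D(x,A')\le2\int_DG^{16R}(x,dy)\,\nu(A'-y).
$$
If $x\le R/2$ and $A\subset[0,R/2]$, then $G^r(x,A)$ is given by formula \eqref{half} for the exponent $\Psi_r-\Psi_r(0)$ and $q=\Psi_r(0)$.
\end{cor}

\begin{rem}\label{sharp}
Applying Theorem \ref{main} twice we see that for $x,y\in[0,R/2]$,
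$$
P_t^{[0,R]}(x,dy)\le2P_t^{16R,\,[0,\infty)}(x,dy)\le32P_t^{[0,16000R]}(x,dy).
$$
So the only loss there is a bounded change of the length of the interval. Tempering cannot be dispensed with. If $X$ is compound Poisson with jumps $\pm1,\pm\sqrt2$, and $R<1$, then $P_t^D(x,\cdot)$ is a point mass, whereas the atoms of $P_t^{[0,\infty)}(x,\cdot)$ are dense in the half-line. Nor can a single scale serve in both bounds. For Brownian motion and large $t$, the kernel $P_t^D$ decays exactly exponentially, while $P_t^{r,[0,\infty)}$ is of order $t^{-3/2}e^{-\sigma^2t/r^2}$.
\end{rem}

\section{Concave renewal functions and geometric stable processes}

If $V$ or $\hV$ is concave on $(0,\infty)$, we denote its right derivative by $v$ or $\hat v$. Suppose that $\hV$ is concave. By \eqref{half}, the measure $G_{[0,\infty)}(x,\cdot)$ has on $(0,x)$ the density
$$
g(x,y)=\int_{[0,y]}\hat v(x-y+w)\,V(dw),\qquad0<y<x,
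$$
which is non-increasing in $x$. We write $g(\infty,y)$ for its limit. Let $T=\inf\{t:X_t>R\}$, and put $X_T=\infty$ if $T=\infty$.

\begin{thm}\label{concave}
If $\hV$ is concave, then for $0<y<x<R$,
$$
G_D(x,y)\approx g(x,y)-\hV(x)\,E^x\frac{g(X_T,y)}{\hV(X_T)} .
$$
If $V$ is concave, then the estimate for $x<y$ follows by reflection in $R/2$.
\end{thm}

\begin{proof}
Write $g=g(x,y)$ and $p=P^x(\tau_D<T)$. By the strong Markov property,
\begin{equation}\label{Dynkin}
G_D(x,y)=g-E^x[g(X_T,y);\tau_D=T]=gp+E^x[g-g(X_T,y);\tau_D=T].
\end{equation}
Let $\Theta=E^x[g-g(X_T,y)]$. Since $0\le g-g(X_T,y)\le g$, we get
\begin{equation}\label{two}
\max(gp,\Theta)\le G_D(x,y)\le gp+\Theta .
\end{equation}
Theorem \ref{ruin} for the process $-X$ gives $p\approx E^x[1-\hV(x)/\hV(X_T)]$. It remains to note that $1-st\approx(1-s)+(1-t)$ for $s,t\in[0,1]$.
\end{proof}

We say that $X$ has {\it completely monotone jumps} if $\nu$ has a density such that $\nu(z)$ and $\nu(-z)$ are completely monotone in $z>0$. By a theorem of Rogers \cite{Ro}, see also \cite{Kw}, the derivatives $v$ and $\hat v$ then exist and are completely monotone. So Theorem \ref{concave} applies to all such processes. For $x<y$ the Green function of the half-line is $g(x,y)=\int_{[0,x]}v(y-x+u)\hV(du)$. Duality and reflection give $G_D(x,y)=G_D(R-y,R-x)$ almost everywhere, so it suffices to consider $x+y\le R$.

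\begin{cor}\label{product}
Let $X$ have completely monotone jumps. Assume that $P(X_t>0)\wedge P(X_t<0)\ge\eps>0$ for $t>0$, and that $v(u)\le Lv(2u)$ and $\hat v(u)\le L\hat v(2u)$ for $u>0$. Then for almost all $x,y>0$ with $x+y\le R$,
$$
G_D(x,y)\approx g(x,y)\,\frac{V(R-x)\hV(R-y)}{V(R)\hV(R)},
$$
where the constants depend only on $\eps$ and $L$.
\end{cor}

\begin{proof}
By duality we may assume that $y<x$. Then $y\le R/2$ and $\hV(R-y)\approx\hV(R)$. Put $b=R-x$. Corollary \ref{balanced} for $-X$ gives $p\approx V(b)/V(R)$. By \eqref{two} it is enough to show that $\Theta\le CgV(b)/V(R)$. This is clear if $x\le3R/4$.

Let $x>3R/4$, so that $x-y>R/2$. By convexity, $-\hat v'(u)\le2\hat v(u/2)/u\le2L\hat v(u)/u$. With $Z=X_T-x$ we therefore have
$$
\Theta\le gp+\frac{4Lg}R\,E^x[Z\wedge R;\ T<\infty].
$$
Put $V=0$ on $(-\infty,0)$. The strong Markov property at $T$ gives $V(u)=V(b)+E^x[V(u-Z);T<\infty]$ for $u\ge b$. Hence $E^x[V(u)-V(u-Z);T<\infty]\le V(b)$ for every $u\ge0$. Integrating over $u\in[0,2R]$ we obtain
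$$
V(R)\,E^x[Z\wedge R;\ T<\infty]\le E^x\Big[\int_{2R-Z}^{2R}V(u)\,du;\ T<\infty\Big]\le2RV(b).\qedhere
$$
\end{proof}

Finally, let $Y$ be a strictly $\alpha$-stable process, $0<\alpha\le2$, with $\rho=P(Y_1>0)\in(0,1)$. The {\it geometric stable process} $X$ is obtained by subordinating $Y$ with the Gamma subordinator, so that $\Psi=\log(1+\Psi_Y)$. The process studied in \cite{GR} corresponds to $\rho=1/2$.

\begin{thm}\label{geometric}
For the geometric stable process we have, with constants depending only on the law of $Y_1$,
$$
V(x)\approx\log^{-\rho}(1+x^{-\alpha}),\qquad\hV(x)\approx\log^{-(1-\rho)}(1+x^{-\alpha}),
$$
$$
v(x)\approx\frac{V(x)}{x\log(2+1/x)},\qquad\hat v(x)\approx\frac{\hV(x)}{x\log(2+1/x)} .
$$
For $0<x<R$ we have $E^x\tau_D\approx\hV(x)V(R-x)$ and $P^x(X_{\tau_D}\ge R)\approx\hV(x)/\hV(R)$, and the Green function satisfies the estimate of Corollary \ref{product}.
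\end{thm}

\begin{proof}
The exponent $\Psi$ is a complete Bernstein function of $\Psi_Y$, hence $X$ has completely monotone jumps, see \cite{Kw}. We have $P(X_t>0)=\rho$, so $\kappa(q)=q^\rho$. Also $h(r)\approx\log(1+r^{-\alpha})$. The estimates of $V$ and $\hV$ now follow from Proposition \ref{renewal}.

Let $\mathcal L(\lambda)$ be the Laplace transform in \eqref{LV}. By subadditivity, $\mathcal L(\lambda)\approx V(1/\lambda)$. Put
$$
k(u)=e^{-u}\int_0^\infty\frac{u^t}{\Gamma(t+1)}\,dt\approx\frac1{\log(2+1/u)} .
$$
We differentiate \eqref{LV}, insert the Gamma density and use the scaling of $Y$. This gives
\begin{align*}
-\frac{\mathcal L'(\lambda)}{\mathcal L(\lambda)}&=\int_0^\infty E\left[Y_ue^{-\lambda Y_u};Y_u>0\right]k(u)\frac{du}u\\
&=\frac\alpha\lambda\,E\left[\int_0^\infty e^{-s}\,k\Big(\Big(\frac s{\lambda Y_1}\Big)^\alpha\Big)ds;\ Y_1>0\right]\approx\frac1{\lambda\log(2+\lambda)} .
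\end{align*}
In the last step we used the inequality $\log(2+st)\le C\log(2+s)\log(2+t)$ and the boundedness of the density of $Y_1$. Thus
$$
\int_0^\infty xv(x)e^{-\lambda x}dx\approx\phi(\lambda),\qquad\text{where }\phi(\lambda)=\frac{V(1/\lambda)}{\lambda\log(2+\lambda)} .
$$
As $v$ is non-increasing, $v(1/\lambda)\le C\lambda^2\phi(\lambda)$, which is the upper bound for $v$. Splitting the integral at $\delta/\lambda$, where $0<\delta<1$, we get
$$
c\phi(\lambda)\le C\phi(\lambda/\delta)+\lambda^{-2}v(\delta/\lambda)\le C\delta\phi(\lambda)+\lambda^{-2}v(\delta/\lambda).
$$
For a small fixed $\delta$ this gives the lower bound. The function $\hat v$ is treated in the same way. The remaining assertions follow from Theorem \ref{time} and Corollaries \ref{balanced} and \ref{product}.
\end{proof}

\end{document}
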